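\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\cod}{\mathsf{cod}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\cat}{\mathsf{Cat}}
\newcommand{\StrMonCat}{\mathsf{StrMonCat}}
\newcommand{\Tmod}{\T\mathsf{mod}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Left Zeros and the Picard Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
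Hofstra, Parker and Scott proved that the covariant isotropy group of a strict monoidal category is its Picard group of invertible objects. We give a short proof that starts from the definitions and uses no terms, normal forms or earlier isotropy computations. An element of isotropy is identified on objects by adjoining a left zero, which merely doubles the category, and on arrows by one commutative square. The argument also applies within finite strict monoidal categories, and its second half shows that an internal category has the same isotropy as its object of objects.
\end{abstract}

\section{Introduction}

Conjugation by an element $a$ of a group $G$ acts on more than $G$ itself. For every homomorphism $m:G\to H$ we may conjugate $H$ by $m(a)$, and these automorphisms are compatible with all further homomorphisms. Bergman~\cite[Theorem 1]{Bergman} showed that every such compatible family comes from a unique $a$. Compatible families of automorphisms make sense for an object of any category, and they form its \emph{covariant isotropy group}. For monoids this is the group of units~\cite[Example 4.3]{HPS18}, while for categories and groupoids it is trivial, as observed by Garner~\cite[Proposition 3]{Garner}.

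The main theorem of Hofstra, Parker and Scott~\cite{HPS21} identifies the isotropy group of a strict monoidal category $\C$ with its Picard group. Their proof has three ingredients:
\begin{itemize}
\item a syntactic description of isotropy for quasi-equational theories, proved in Parker's thesis~\cite{thesis};
\item normal forms for the monoidal categories obtained from $\C$ by freely adjoining an object or an arrow;
\item the computation for monoids in~\cite{HPS18}.
\end{itemize}
Hofstra and Karvonen~\cite{HK} later developed a method for computing isotropy from dense subcategories and binary coproducts, and proved a two-dimensional version of the theorem, concerning autoequivalences and weakly invertible objects.\footnote{Our description of~\cite{HK} rests on its abstract and on the account in~\cite{HK2}.}

The proof in the present paper needs none of these results, and it involves no coproducts of monoidal categories. In place of a free indeterminate we adjoin an object $\x$ that is a \emph{left zero}, so that $\x\otimes y=\x$ for all $y$. A word is then cut off at its first $\x$, and the extension consists of just two copies of $\C$. An automorphism must send $\x$ to some $a\otimes\x$, and this $a$ is the conjugating object. No indeterminate arrow is needed, because arrows are the objects of the arrow category.

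Several ideas here have precedents. Evaluating at a generic element is Bergman's strategy, and Garner's proof also treats objects first and arrows second. Left zeros are abstract constant maps. Their use is modelled on the classical proof that the automorphisms of a full transformation monoid are inner (see~\cite{IN}), and adjoining constant maps is a standard device in semigroup theory~\cite{Eilenberg}. Using arrow categories to get two-dimensional information from one-dimensional information is standard in $2$-category theory (compare~\cite{Kelly}). Our contribution is the observation that these two devices suffice for the whole theorem.

The proof is contained in Section~\ref{sec:picard}. Section~\ref{sec:further} is not needed for it. There we draw two consequences, one of which answers a question from~\cite{HPS21}, and give a short proof of the syntactic description as well.

\section{Isotropy}

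\begin{definition}
Let $C$ be an object of a category $\K$. The \emph{(covariant) isotropy group} $\Z_\K(C)$ is the group of natural automorphisms of the projection $C/\K\to\K$. An element $\alpha$ thus assigns to each $F:C\to D$ an automorphism $\alpha_F$ of $D$, in such a way that
\begin{equation}\label{eq:nat}
\alpha_{GF}\,G=G\,\alpha_F\qquad\text{for all } G:D\to E.
\end{equation}
Products and inverses are taken componentwise. A map $H:C\to C'$ induces the homomorphism $\Z_\K(C)\to\Z_\K(C')$ that sends $\alpha$ to $(\alpha_{FH})_F$.
\end{definition}

We refer to~\eqref{eq:nat} as \emph{naturality along $G$}. We write simply $\Z$ when $\K$ is the category $\StrMonCat$ of small strict monoidal categories and strict monoidal functors.

\section{Monoidal categories and the Picard group}\label{sec:picard}

In a strict monoidal category we write the tensor product as juxtaposition, the unit as $I$, and composition of arrows as $\circ$. An object that is tensored with an arrow stands for its identity arrow. As in~\cite{HPS21}, the \emph{Picard group} $\Pic(\C)$ is the group of units of the monoid of objects of $\C$.

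For $a\in\Pic(\C)$ and $F:\C\to\D$ in $\StrMonCat$, define a functor on $\D$ by
\[ \theta(a)_F=F(a)\,(-)\,F(a)^{-1}. \]
It preserves tensors because $F(a)^{-1}F(a)=I$, and the unit because $F(a)F(a)^{-1}=I$. Equation~\eqref{eq:nat} holds because $G$ is strict monoidal. Since $\theta(aa')=\theta(a)\theta(a')$ and $\theta(I)=1$, we have a group homomorphism $\theta:\Pic(\C)\to\Z(\C)$. It is natural in $\C$, since $\theta(a)_{FH}=\theta(H(a))_F$.

\begin{theorem}[Hofstra--Parker--Scott]\label{thm:picard}
For every small strict monoidal category $\C$, the natural homomorphism $\theta:\Pic(\C)\to\Z(\C)$ is an isomorphism.
\end{theorem}

\subsection{Monoidal categories and left zeros}

\begin{definition}
For $\D\in\StrMonCat$, let $\D^\sharp$ be the disjoint union of the category $\D$ and a second copy $\D\x$, whose objects and arrows are written $d\x$ and $f\x$. Its tensor product is given, on objects and arrows alike, by
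\begin{equation}\label{eq:tensor}
f\cdot g=fg,\qquad f\cdot(g\x)=(fg)\x,\qquad (f\x)\cdot h=f\x,
\end{equation}
where $f,g$ are in $\D$ and $h$ is in $\D^\sharp$.
\end{definition}

This makes $\D^\sharp$ a strict monoidal category. Indeed, each clause of~\eqref{eq:tensor} is either the tensor of $\D$ or a projection, hence a functor, and $I$ is a unit. For associativity, consider a product of three factors. If the first lies in $\D\x$, both bracketings give the first factor. If the first lies in $\D$ and the second in $\D\x$, both give the product of these two. Otherwise associativity in $\D$ applies.

We write $\x$ for the object $I\x$. Then $d\cdot\x=d\x$, so the dot can be dropped. For every object $y$ of $\D^\sharp$ we have $\x y=\x$, and $y\x$ lies in $\D\x$. We write $J$ for the strict monoidal inclusion $\D\to\D^\sharp$, whatever $\D$ may be.

Given $F:\C\to\D$ in $\StrMonCat$ and an object $d$ of $\D$, define a functor
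\[ F_d:\C^\sharp\to\D^\sharp\;;\qquad F_d(f)=F(f),\qquad F_d(f\x)=F(f)\,d\,\x. \]
It preserves the unit and the first two clauses of~\eqref{eq:tensor} because $F$ is strict monoidal, and the third because it maps $\C\x$ into $\D\x$. So $F_d$ is strict monoidal, with $F_dJ=JF$ and $F_d(\x)=d\x$.

\subsection{Isotropy group}

We first show that an element of isotropy acts on objects by conjugation.

\begin{lemma}\label{lem:objects}
For each $\alpha\in\Z(\C)$ there is an $a\in\Pic(\C)$ such that $\alpha_F(d)=F(a)\,d\,F(a)^{-1}$ for all $F:\C\to\D$ and all objects $d$ of $\D$.
\end{lemma}

\begin{proof}
Apply the automorphism $\alpha_J$ of $\C^\sharp$ to the equation $\x=\x\,\alpha_J^{-1}(\x)$. This gives $\alpha_J(\x)=\alpha_J(\x)\,\x$, which lies in $\C\x$. Hence $\alpha_J(\x)=a\x$ for an object $a$ of $\C$. Naturality along $F_d$, evaluated at $\x$, now gives
\begin{equation}\label{eq:key}
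\alpha_{JF}(d\x)=F_d(a\x)=F(a)\,d\,\x.
\end{equation}

Let $b$ be the object obtained in the same way from $\alpha^{-1}$. By~\eqref{eq:key} with $F$ the identity of $\C$, we have $\x=\alpha_J(b\x)=ab\x$ and $\x=\alpha_J^{-1}(a\x)=ba\x$. So $ab=I=ba$, and $a\in\Pic(\C)$.

Finally, $\alpha_{JF}$ preserves tensors, restricts to $\alpha_F$ on $\D$ by naturality along $J$, and sends $\x$ to $F(a)\x$ by~\eqref{eq:key} with $d=I$. Therefore
\[ \alpha_{JF}(d\x)=\alpha_F(d)\,F(a)\,\x. \]
Comparing this with~\eqref{eq:key} yields $\alpha_F(d)\,F(a)=F(a)\,d$.
\end{proof}

Next we show that the action on objects determines everything. Recall that the objects of the arrow category $\D^\to$ are the arrows of $\D$, and that a morphism $f\to g$ is a pair $(u,v)$ with $v\circ f=g\circ u$. Under the componentwise tensor product $\D^\to$ is strict monoidal. So are the projections $\dom,\cod:\D^\to\to\D$ and their common section $\Delta$, which sends an object $d$ to $\id_d$ and an arrow $u$ to $(u,u)$.

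\begin{lemma}\label{lem:arrows}
If every component of $\beta\in\Z(\C)$ is the identity on objects, then $\beta=1$.
\end{lemma}

\begin{proof}
Let $F:\C\to\D$, and let $f:d\to e$ be an arrow of $\D$. The automorphism $\beta_{\Delta F}$ of $\D^\to$ fixes all objects. By naturality along $\dom$ and $\cod$, it sends a morphism $(u,v)$ to $(\beta_F(u),\beta_F(v))$. It therefore sends the morphism $(\id_d,f):\id_d\to f$, on the left below, to the square on the right:
\[
\xymatrix@C=3.5em{ d\ar[r]^{\id_d}\ar[d]_{\id_d} & d\ar[d]^{f}\\ d\ar[r]_{f} & e }
\qquad\qquad
\xymatrix@C=3.5em{ d\ar[r]^{\id_d}\ar[d]_{\id_d} & d\ar[d]^{f}\\ d\ar[r]_{\beta_F(f)} & e }
\]
Being a morphism of $\D^\to$, the right square commutes. Thus $\beta_F(f)=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:picard}]
In $\C^\sharp$ we have $\theta(a)_J(\x)=a\x a^{-1}=a\x$, so $\theta$ is injective. Given $\alpha\in\Z(\C)$, take $a$ as in Lemma~\ref{lem:objects}. Every component of $\theta(a)^{-1}\alpha$ is the identity on objects, so $\alpha=\theta(a)$ by Lemma~\ref{lem:arrows}.
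\end{proof}

\section{Further examples and applications}\label{sec:further}

\subsection{Monoids and finite monoidal categories}

Since the proof uses so few auxiliary categories, it can be carried out inside many subcategories of $\StrMonCat$.

\begin{proposition}\label{prop:sub}
Let $\K$ be a full subcategory of $\StrMonCat$ that contains $\D^\sharp$ and $\D^\to$ whenever it contains $\D$. Then $\Z_\K(\C)\cong\Pic(\C)$, naturally in $\C\in\K$.
\end{proposition}

\begin{proof}
For $F:\C\to\D$ in $\K$, the argument of Section~\ref{sec:picard} involves only $\C$, $\C^\sharp$, $\D$, $\D^\sharp$, $\D^\to$ and strict monoidal functors between them.
\end{proof}

Taking $\K$ to consist of the discrete categories, we recover the result of~\cite{HPS18} for monoids. Hence $\Z(\C)$ is naturally isomorphic to the isotropy group of the monoid of objects of $\C$, which is the other form of the theorem given in~\cite{HPS21}. The proposition also covers ordered monoids, strict monoidal groupoids, finite monoids and finite strict monoidal categories. In the last two cases, freely adjoining an indeterminate would take us outside $\K$.

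\subsection{Internal categories}

For an algebraic theory $\T$ and a category $\C$ internal to $\Tmod$, it is shown in~\cite[Section 5.1]{HPS21} that the isotropy group of the object of objects $\C_0$ is a retract of that of $\C$. The authors ask for which theories the two groups agree. They always do. The maps $\theta$ and $\sigma$ below are theirs, and Lemma~\ref{lem:arrows} supplies the missing step.

\begin{proposition}\label{prop:internal}
If $\E$ has finite limits, then $\Z_{\cat(\E)}(\C)\cong\Z_\E(\C_0)$, naturally in $\C\in\cat(\E)$.
\end{proposition}

\begin{proof}
Let $F:\C\to\D$ be an internal functor. Via $F_0$ and identity arrows, $\D_0$, $\D_1$ and $\D_1\times_{\D_0}\D_1$ are objects under $\C_0$. Domain, codomain, identities, composition and the two projections are maps under $\C_0$. So the components of any $\gamma\in\Z_\E(\C_0)$ at $\D_0$ and $\D_1$ form an automorphism $\theta(\gamma)_F$ of $\D$. This defines a homomorphism $\theta:\Z_\E(\C_0)\to\Z_{\cat(\E)}(\C)$, natural in $\C$.

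Conversely, each $h:\C_0\to N$ extends uniquely to an internal functor $\tilde h:\C\to\nabla N$ into the indiscrete category on $N$. For $\alpha\in\Z_{\cat(\E)}(\C)$, setting $\sigma(\alpha)_h=(\alpha_{\tilde h})_0$ defines an element $\sigma(\alpha)\in\Z_\E(\C_0)$, and $\sigma\theta=1$.

Naturality along the identity-on-objects functor $\D\to\nabla\D_0$ gives $(\alpha_F)_0=\sigma(\alpha)_{F_0}$. Thus every component of $\theta(\sigma(\alpha))^{-1}\alpha$ is the identity on objects. Now $\D^\to$, $\dom$, $\cod$ and $\Delta$ are constructed from finite limits, so the proof of Lemma~\ref{lem:arrows} applies in $\cat(\E)$, with $f$ a generalized element of $\D_1$. Hence $\alpha=\theta(\sigma(\alpha))$.
\end{proof}

\subsection{Quasi-equational theories}

We no longer need the syntactic description of isotropy from~\cite{HPS21,thesis}, but it too has a short proof. It is Bergman's generic-element argument, phrased as an application of the Yoneda lemma.

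Let $M$ be a model of a quasi-equational theory $\T$. Let $\T(M,\x_1,\dots,\x_n)$ be the extension of $\T$ by the diagram of $M$ and by defined constants $\x_i$ of given sorts $A_i$. Its models are the homomorphisms $h:M\to N$ in $\Tmod$ together with elements of $N_{A_1},\dots,N_{A_n}$. We use two general facts from Palmgren and Vickers~\cite{PV}:
\begin{itemize}
\item the provably defined closed terms of a theory, modulo provable equality, form its initial model;
\item a Horn sequent is provable in a theory if and only if it holds in all its set-based models.
\end{itemize}
Write $M\la\x_A\ra$ for the initial model of $\T(M,\x_A)$, and $t{\downarrow}$ for ``$t$ is defined''.

\begin{theorem}[\cite{HPS21,thesis}]
The group $\Z_{\Tmod}(M)$ is isomorphic to the group, under substitution, of those families $([s_A])_A\in\prod_A M\la\x_A\ra_A$ for which each $[s_A]$ is invertible under substitution and, for each function symbol $f:A_1\times\dots\times A_n\to A$, the theory $\T(M,\x_1,\dots,\x_n)$ proves
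\begin{align}
f(\x_1,\dots,\x_n){\downarrow}\ &\vdash\ s_A(f(\x_1,\dots,\x_n))=f(s_{A_1}(\x_1),\dots,s_{A_n}(\x_n)),\label{eq:hom}\\
f(s_{A_1}(\x_1),\dots,s_{A_n}(\x_n)){\downarrow}\ &\vdash\ f(\x_1,\dots,\x_n){\downarrow}.\label{eq:refl}
\end{align}
\end{theorem}

\begin{proof}
By initiality, $M\la\x_A\ra$ represents the functor $U_A:M/\Tmod\to\mathsf{Set}$ that sends $h:M\to N$ to $N_A$. By the Yoneda lemma, the natural endomorphisms of $U_A$ correspond to the classes $[s_A]\in M\la\x_A\ra_A$. The component at $h$ is the function $s_A^h$ that evaluates $s_A$ in $N$, so composition corresponds to substitution. The invertible families $([s_A])_A$ are therefore exactly the families of bijections $s^h=(s_A^h)_A$ that are natural in $h$.

Such a family is an element of isotropy precisely when each $s^h$ is an isomorphism of models, that is, a homomorphism that reflects definedness of the operations. This says that~\eqref{eq:hom} and~\eqref{eq:refl} hold in every model of $\T(M,\x_1,\dots,\x_n)$, which is equivalent to their provability.
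\end{proof}

\section{Conclusions and future work}

The identification of isotropy with the Picard group follows from naturality with respect to two elementary constructions: $\D^\sharp$ produces the conjugating object, and $\D^\to$ extends the conclusion from objects to arrows. Two questions suggest themselves.
\begin{enumerate}
\item Does a left zero up to coherent isomorphism give an equally short proof of the two-dimensional theorem of~\cite{HK}?
\item Lemma~\ref{lem:arrows} applies unchanged to braided strict monoidal categories and functors that preserve the braiding, but $\D^\sharp$ need not be braided when $\D$ is. Is there a comparably small extension that can replace it?
\end{enumerate}

\end{document}
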